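\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}
\DeclareMathOperator{\al}{alph}
\DeclareMathOperator{\fst}{first}
\DeclareMathOperator{\lst}{last}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\sh}{sh}
\newcommand{\ccap}{\mathsf{cap}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gap}[1]{\langle #1\rangle}
\newcommand{\der}{\Rightarrow}

\begin{document}
\title{The Capacity of Bounded Tandem-Duplication Channels:\\ Sharp Asymptotics for Every Alphabet\\ and Exact Values for Three Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data stored in the DNA of a living organism is corrupted by tandem duplications. We study codes over $q\geq3$ letters that correct any number of duplications of length at most $k$. Their optimal rate is known for $k\leq3$, the range in which every word has a unique root. We prove that for every $q$ the optimal rate is $(\log_q\gamma_q+o(1))/k$ as $k\to\infty$, where $\gamma_q$ is an algebraic number given by an explicit recursion. For the DNA alphabet, $\gamma_4=26+2\sqrt{145}$. For three letters we determine the optimal rate exactly for every $k$. Finally, when the duplication length is unrestricted, we show that a largest code of sufficiently large length has as many words as the free idempotent semigroup on $q$ generators has elements.
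\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{nformation} written into the genome of a living organism is copied in every generation, and mutations accumulate as it is copied. One such mutation is the \emph{tandem duplication}, which replaces a substring $v$ by $vv$. Since the number of generations may be unknown, it is natural to ask for codes that correct any number of duplications, assuming only that each has length at most $k$.

This problem was introduced by Jain, Farnoud, Schwartz, and Bruck~\cite{JFSB}. Their codes consist of \emph{roots}, i.e., words in which no duplication can be undone. They obtained the capacity of the channel, $\ccap_q(*)_{\leq k}$, for $k\leq2$, and a lower bound for $k=3$. They also showed that over three or more letters roots cease to be unique at $k=4$, and asked for codes when roots are not unique. For $k=3$, Chee et al.~\cite{CCKN19} characterized the pairs of words that the channel can confuse, and Kova\v{c}evi\'c~\cite{Kov} proved that the lower bound of~\cite{JFSB} is the capacity. He noted that larger $k$ would need different constructions and upper bounds. The first codes for $k\geq4$ appeared in~\cite{CCKN20}, and codes for restricted error patterns were given in~\cite{YS}. Bounded duplication has also been studied as a way of generating languages~\cite{LMM,JFB}, where ``capacity'' means the growth rate of the set of descendants of one word.

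In this paper we give matching bounds on the capacity without unique roots. Our main result, Theorem~\ref{th:main}, is that for every fixed $q\geq3$,
\[
\ccap_q(*)_{\leq k}=\frac{\log_q\gamma_q+o(1)}{k}\qquad(k\to\infty),
\]
where $\gamma_q$ is an explicit algebraic number. The first values are $\gamma_3=2$ and $\gamma_4=26+2\sqrt{145}$. Thus, for large $k$, DNA can store about $5.65$ bits per $k$ nucleotides, and no more.

We then solve the ternary channel completely. Let $\lambda_k$ be the positive root of $\lambda^k=\lambda+1$. Theorem~\ref{th:ternary} states that the capacity is $\log_3\lambda_k$ for all $k\geq4$, except for $k=5$, where it is $\log_3\lambda_4$.

Several ingredients come from earlier work. We describe a word recursively by its maximal substrings that miss a letter. This extends the decomposition that Green and Rees~\cite{GR} used for free idempotent semigroups, and Lemma~\ref{lem:write} is a quantitative form of one of their arguments. The upper bound associates disjoint events with codewords, as in Shannon's fractional bound~\cite{Sha} and in~\cite{Kov}. In the ternary case we reduce confusability to the case $k=2$, as was done for $k=3$ in~\cite{CCKN19}.

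Section~\ref{sec:prel} fixes notation. Section~\ref{sec:shapes} introduces shapes, which take the place of roots, and defines $\gamma_q$. The codes are constructed in Section~\ref{sec:codes} and shown to be asymptotically optimal in Section~\ref{sec:upper}. Section~\ref{sec:ternary} treats three letters, and Section~\ref{sec:conc} lists open questions.

\section{Preliminaries}\label{sec:prel}

Let $\Sigma$ be an alphabet of size $q\geq3$. The \emph{alphabet of a word} $w$, denoted $\al(w)$, is the set of letters occurring in it. For nonempty $A\subseteq\Sigma$ we fix a word $\pi_A$ that lists every letter of $A$ once.

A duplication of length $|v|$ turns $uvu'$ into $uvvu'$. We write $x\der y$, and call $y$ a \emph{descendant} of $x$, if $y$ is obtained from $x$ by zero or more duplications of length at most $k$. Two words are \emph{confusable}, written $x\approx y$, if they have a common descendant. Both relations are preserved by concatenation, and words with confusable descendants are confusable. The relation $\approx$ is not transitive in general.

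Following~\cite{JFSB}, $A_q(n;*)_{\leq k}$ is the largest size of a \emph{code} of length $n$, that is, a set of pairwise non-confusable words in $\Sigma^n$, and
\[
\ccap_q(*)_{\leq k}=\limsup_{n\to\infty}\frac1n\log_qA_q(n;*)_{\leq k}.
\]
Pairwise non-confusable nonempty words of length at most $n$ give a code of length $n$, by repeating their last letters.

Let $\al(w)=A$ and $|A|=r\geq2$. The \emph{blocks} of $w$ are its maximal substrings that miss a letter of $A$, listed from left to right as $w_1,\dots,w_t$. Each has exactly $r-1$ distinct letters. The common part $o_i$ of $w_i$ and $w_{i+1}$ is preceded by the letter $a$ missing from $w_{i+1}$, and followed by the letter $b$ missing from $w_i$. We call $ao_ib$ the $i$th \emph{junction}. A substring has alphabet $A$ if and only if it contains a junction.

If $r=2$ then $o_i$ is empty. If $r\geq3$ then $o_i$ is both the last block of $w_i$ and the first block of $w_{i+1}$. Conversely, take words whose alphabets are $(r-1)$-subsets of $A$, such that consecutive words have different alphabets and matching last and first blocks. Gluing them along these common blocks gives a word whose blocks are the given words.

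\begin{example}
The word $0110212$ has blocks $0110$, $02$, $212$, and junctions $102$, $021$.
\end{example}

\begin{lemma}\label{lem:blocks}
Let $w=uvu'$ have alphabet $A$ and blocks $w_1,\dots,w_t$, and let $w'=uvvu'$.
\begin{enumerate}
\item If $\al(v)\neq A$, then the blocks of $w'$ are obtained from $w_1,\dots,w_t$ by duplicating $v$ in those blocks that contain it.
\item If $v$ contains the $i$th junction, then $w'$ has more than $t$ blocks, beginning with $w_1,\dots,w_i$ and ending with $w_{i+1},\dots,w_t$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In the first case, if $v$ lies in $o_i$ then $o_i$ changes in the same way in $w_i$ and $w_{i+1}$. Otherwise $w_i$ keeps its suffix $ao_i$ and $w_{i+1}$ keeps its prefix $o_ib$. So the modified blocks can be glued, and they give $w'$. In the second case, the prefix $uv$ contains junctions $1,\dots,i$ and the suffix $vu'$ contains junctions $i,\dots,t-1$.
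\end{IEEEproof}

\section{Shapes}\label{sec:shapes}

If all the junctions of a word are longer than $k$, its sequence of blocks survives in every descendant. Otherwise, we can rely only on the blocks up to the first short junction and after the last one. A shape records this information recursively. Its definition does not involve $k$, but the reader may think of ``long'' as ``of length at least $k$''.

\begin{definition}\label{def:shape}
A \emph{shape} $S$ has a nonempty alphabet $A$, a \emph{level} $r=|A|$, and a flag, \emph{long} or \emph{short}. If $r\geq2$ it also has a list of \emph{children}, beginning with $\fst(S)$ and ending with $\lst(S)$. These are shapes of level $r-1$ with alphabets inside $A$. A shape with a long child must be long.

For $r\geq3$, a \emph{chain} over $A$ is a nonempty sequence $C_1,\dots,C_t$ of such shapes, in which consecutive entries have different alphabets and $\lst(C_i)=\fst(C_{i+1})$ is long. The children of $S$ are arranged in one of two ways:
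\begin{itemize}
\item $S$ is \emph{rigid}: they form one chain with at least two entries.
\item $S$ is \emph{loose}: they form two chains, the \emph{head} followed by the \emph{tail}. The last child of the final entry of the head is short, and so is the first child of the initial entry of the tail. These two shapes are the \emph{ports} of the head and of the tail.
\end{itemize}
A shape of level $2$ is always loose. Its head and tail have one entry each, and no ports.
\end{definition}

A short shape is determined by its first and last children, which are short. Hence the number $f_r$ of short shapes with a given alphabet of size $r$ satisfies
\[
f_1=1,\qquad f_r=r^2f_{r-1}^2 .
\]

The \emph{nodes} of $S$ are $S$ itself, its children, their children, and so on. In a chain, $\lst(C_i)$ and $\fst(C_{i+1})$ are regarded as one node, called an \emph{overlap}, and the nodes below them are identified as well. The \emph{right spine} consists of $S,\lst(S),\lst(\lst(S)),\dots$, and the \emph{left spine} is defined symmetrically. A node is \emph{minimal} if it is long and has no long child. The \emph{cost} $c(S)$ is the number of minimal nodes.

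The \emph{pattern} $\pat(S)$ is a word made of letters and of \emph{gaps} $\gap{B}$, $B\subseteq\Sigma$. At level $1$ it is $\gap{A}$. The pattern of a chain, and so of a rigid shape, is obtained by gluing the patterns of the entries along those of the overlaps. For a loose shape,
\[
\pat(S)=\pat(\text{head})\;b\,\gap{A}\,a\;\pat(\text{tail}),
\]
where $b$ and $a$ are the letters of $A$ missing from the adjacent entries. Thus every node occupies an interval of the pattern, and every non-rigid node owns one gap. Within a node, the first child occupies a prefix that is followed by the letter it misses, and symmetrically for the last child. The spines consist of the nodes that reach an end of the pattern, so they contain no overlap and no port. A \emph{filling} replaces each gap $\gap{B}$ by a word with alphabet $B$.

\begin{example}
A shape of level $2$ whose children have alphabets $\{0\}$ and $\{1\}$ has pattern $\gap{0}\,1\,\gap{0,1}\,0\,\gap{1}$.
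\end{example}

Two shapes are \emph{alike} if they have the same alphabet and, unless their level is $1$, they are both loose or both rigid with equally many children. Their children then \emph{correspond} by position, as far as both exist, with heads aligned at the left and tails at the right. Recursively, $S$ and $T$ are \emph{compatible} if they are alike and corresponding children are compatible. We say $T$ \emph{refines} $S$, written $S\leq T$, if they are alike, $T$ is long whenever $S$ is, and every child of $S$ has a corresponding child that refines it. By induction, refinements of incompatible shapes are incompatible.

A short node of $S$ is \emph{exposed} if it is $S$ itself or has a long parent.

\begin{lemma}\label{lem:ports}
A short node other than $S$ has exactly one parent. An exposed node lies on a spine or is a port.
\end{lemma}
\begin{IEEEproof}
A short node shared by two consecutive entries of a chain lies strictly below their overlap, which is long. It therefore has a parent within the overlap, and by induction on the level this is its only parent in either entry. This gives the first claim.

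We next show, from the top level down, that a long node $Y$ off the right spine is a non-last child of some node. Suppose $Y=\lst(P)$. Then $P$ is long and off the right spine, so it is a non-last child. Since $\lst(P)$ is long, $P$ does not end a head. So $P$ has a successor in its chain, whose first child is $Y$.

Now let $X\neq S$ be exposed. Entries of a chain with two or more entries are long, so by symmetry $X=\lst(Y)$ with $Y$ long. If $Y$ is on the right spine, so is $X$. Otherwise $Y$ is a non-last child whose own last child is short. Hence $Y$ ends a head, and $X$ is its port.
\end{IEEEproof}

A \emph{basis} of a class of shapes is a pairwise incompatible subfamily such that every shape in the class refines one of its members. We construct two families by induction on $|A|$. The first is $\cS_A$. The second is $\cM_A(F)$, where $F$ has level $|A|-1$ and alphabet inside $A$. Write $F^+$ for $F$ with its top node flagged long. For $|A|\leq2$, $\cS_A$ consists of the short shapes with alphabet $A$. For $|A|=2$, $\cM_A(F)$ consists of the two shapes with first child $F^+$ and a short last child.

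Let $|A|\geq3$, and consider a chain over $A$ with final entry $C$. Put $B=\al(\lst(C))\cup(A\setminus\al(C))$. A \emph{step} chooses $C'\in\cM_B(\lst(C))$, flags long the nodes of the right spine of $C$ that are needed to make $\lst(C)=\fst(C')$ and $C$ long, and appends $C'$. To \emph{complete} a chain is to perform zero or more steps, stopping as soon as the final entry has a short last child. A \emph{basic head} is a completion of a one-entry chain whose entry lies in some $\cS_{A\setminus\{a\}}$. A \emph{basic tail} is the mirror image of a basic head. Now:
\begin{itemize}
\item $\cS_A$ consists of the rigid shapes obtained by one or more steps from a member of some $\cS_{A\setminus\{a\}}$, and of the loose shapes with a basic head and a basic tail, flagged long only if they have a long child.
\item $\cM_A(F)$ consists of the rigid shapes obtained by one or more steps from $F^+$, and of the loose shapes whose head is a completion of $F^+$ and whose tail is basic.
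\end{itemize}

\begin{lemma}\label{lem:basis}
The family $\cS_A$ is a basis of the shapes with alphabet $A$, and $\cM_A(F)$ is a basis of those whose first child is a long refinement of $F$. Each member arises from one sequence of choices. The first child of a member of $\cM_A(F)$ differs from $F$ only by flags on its right spine.
\end{lemma}
\begin{IEEEproof}
The claims are clear for $|A|\leq2$. Assume them for smaller alphabets. The last claim shows that steps are well defined, since the right spine of $C$ contains no port of $C$ and no node of $\fst(C)$. Only the first step changes the initial entry of a chain, so the last claim holds for $A$.

Suppose the chain $T_1,\dots,T_{i+1}$ satisfies $C_j\leq T_j$ for $j\leq i$. Then $T_{i+1}$ has the alphabet $B$ above, and its first child is a long refinement of $\lst(C_i)$. So exactly one step on $C_1,\dots,C_i$ preserves entrywise refinement.

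Given $T$ in the class, start from $F^+$, or from the basis member that $\fst(T)$ refines, and follow $T$ in this way. If $T$ is rigid, continue to its last child. If $T$ is loose, the completion stops within the head of $T$, because $\lst(T_i)$ is long whenever $\lst(C_i)$ is. The tail is found symmetrically. This gives a member that $T$ refines.

Finally, two different sequences of choices give shapes that are not alike, or that have incompatible corresponding children at the first choice where they differ.
\end{IEEEproof}

To \emph{open} an exposed node $X$ of a shape $S$ means the following. If $X$ is on a spine, flag it long. If $X$ is the port of a head, perform one step on that head and then complete it. Ports of tails are treated symmetrically. In the case of a head, the old nodes that get flagged lie on the right spine of $X$. Short nodes have only one parent, so none of these nodes except $X$ is a port, and the result is a shape. Openings have two properties.
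\begin{itemize}
\item[(O1)] The outcomes are pairwise incompatible refinements of $S$. Every $T\geq S$ in which $X$ is long refines one of them. This follows as in the proof of Lemma~\ref{lem:basis}.
\item[(O2)] An opening only adds new nodes and flags nodes at or below $X$. All other exposed nodes stay exposed and keep their choices. The choices at a port $X$, and at all the nodes subsequently exposed because of it, depend only on its \emph{type}: the shape $X$, its side, and the alphabets of its parent and of the chain. There are finitely many types.
\end{itemize}

We now count outcomes. Give a minimal node of level $j$ the \emph{weight} $g_j$. The weight of a shape is the product of the weights of its minimal nodes. The weight of an operation, or of a member of $\cM_A(F)$, is the product over the minimal nodes it \emph{creates}, i.e., those of the result that were not already long at the start. Set $g_1=z$, and let $g_{j+1}$ be the total weight of the outcomes of opening a port of level $j$. These outcomes create minimal nodes of level at most $j$ only, and the next lemma shows that the total does not depend on the port.

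The \emph{right depth} of a shape is the highest level of a short node on its right spine, and the \emph{left depth} is symmetric. For $|A|=r\geq2$ and $1\leq d,e\leq r-1$, define two matrices:
\begin{itemize}
\item $M_r[d,e]$ is the total weight of the members of $\cM_A(F)$ whose last child has right depth $e$, where $F$ has right depth $d$.
\item $K_r[d,e]$ is the total weight of the members of $\cS_A$ whose first child has left depth $d$ and whose last child has right depth $e$.
\end{itemize}
Entries outside the range of a matrix are read as $0$.

\begin{lemma}\label{lem:rec}
These quantities do not depend on the choice of $A$ and $F$. We have $M_2=(2z)$ and $K_2=(4)$. For $r\geq3$, let $R=\sum_{i\geq1}M_{r-1}^i$. For $d\leq r-2$, let $\alpha_d$ be the total weight of the walks, with transition weights $M_{r-1}$, that start at $d$ and stop on first reaching $r-2$; in particular $\alpha_{r-2}=1$. Put $\alpha_{r-1}=g_{r-1}$ and, with $\delta$ the Kronecker delta,
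\[
\beta_d=r\sum_eK_{r-1}[d,e]\alpha_e+rf_{r-1}(\delta_{d,r-1}-\delta_{d,r-2}).
\]
Then
\begin{align*}
g_{r-1}&=\sum_eM_{r-1}[r-2,e]\,\alpha_e,\\
M_r[d,e]&=R[\min(d,r-2),e]+\alpha_d\beta_e,\\
K_r[d,e]&=r\,(K_{r-1}R)[d,e]+\beta_d\beta_e.
\end{align*}
\end{lemma}
\begin{IEEEproof}
By induction, every minimal node created in our constructions is an overlap. The one exception is $F^+$ in a member of $\cM_A(F)$, and it becomes an overlap in the step that uses this member. So no created minimal node lies on the right spine. It follows that right spines end in short nodes, that later steps destroy no created minimal node, and that weights multiply along a chain.

Let the \emph{state} of a chain over $A$ be the right depth of the last child of its final entry. Steps change the state with weights $M_{r-1}$. Hence $R$ counts nonempty sequences of steps, and $\alpha_d$ counts completions from state $d\leq r-2$. A head has state $r-2$, which gives the formula for $g_{r-1}$.

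Next, $\beta_d$ counts the basic heads whose initial entry has left depth $d$. Indeed, that entry has $r$ possible alphabets. Its left depth is that of its first child, except for the $f_{r-1}$ short shapes, where it is $r-1$ instead of $r-2$. By symmetry, $\beta_e$ counts basic tails.

The chain $F^+$ has state $\min(d,r-2)$, which gives the rigid term of $M_r$. The node $F^+$ is a created minimal node exactly when $F$ is short and no step is made. This is the loose case with $d=r-1$, and it accounts for $\alpha_{r-1}=g_{r-1}$. The two terms of $K_r$ likewise count the rigid and the loose members.
\end{IEEEproof}

By induction, at $z=0$ the matrix $M_r$ is strictly upper triangular, and $K_r$ vanishes outside its last diagonal entry, which is $f_r$. So all the sums above are well defined, and each $g_r$ is a rational power series with nonnegative integer coefficients and $g_r(0)=0$. Coefficientwise,
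\begin{equation}\label{eq:mono}
g_r\geq M_r[r-1,r-1]=rf_{r-1}\,g_{r-1}.
\end{equation}
A nonconstant rational series with nonnegative coefficients is unbounded on the positive part of its interval of convergence. This justifies the following definition.

\begin{definition}
The algebraic number $\gamma_q$ is the reciprocal of the unique $z>0$ at which the series $g_{q-1}(z)$ sums to $1$.
\end{definition}

\begin{example}
We have $g_2=2z$, so $\gamma_3=2$. For $r=3$ we get $R=2z/(1-2z)$, $\alpha=(1,2z)$, and $\beta=(0,12)$. Hence
\[
M_3=\begin{pmatrix}R&12\\R&24z\end{pmatrix},\qquad
g_3=24z+\frac{12R}{1-R}=24z+\frac{24z}{1-4z}.
\]
The equation $g_3=1$ is $96z^2-52z+1=0$, so $\gamma_4=26+2\sqrt{145}\approx50.083$. By \eqref{eq:mono}, $\gamma_q$ grows at least doubly exponentially in $q$.
\end{example}

\section{$\leq k$-Tandem-Duplication Codes}\label{sec:codes}

Fix an integer $N$. A word $w$ \emph{fits} a shape $S$ if they have the same alphabet and the following hold.
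\begin{itemize}
\item If $S$ is long, then $|w|\geq k$.
\item If $S$ is rigid with $t$ children, then $w$ has $t$ blocks, which fit the children in order.
\item If $S$ is loose, then $w$ has more than $N$ blocks, the entries of the head are fitted by the first blocks of $w$, and those of the tail by the last blocks.
\end{itemize}

\begin{lemma}\label{lem:fit}
Let $S,S'$ be incompatible shapes whose rigid nodes have at most $N$ children. If $w$ fits $S$ and $w'$ fits $S'$, then $w\not\approx w'$.
\end{lemma}
\begin{IEEEproof}
By induction on the level, no word fits both shapes. It therefore suffices to show that a duplication of length at most $k$ preserves fitting. This is clear at level $1$. If the duplicated substring misses a letter, use Lemma~\ref{lem:blocks}(1) and induction. Otherwise it contains a junction $ao_ib$ with $|o_i|<k$, so $o_i$ does not fit an overlap. Then the shape is loose, its head is fitted within $w_1,\dots,w_i$, and its tail within $w_{i+1},\dots,w_t$. Now use Lemma~\ref{lem:blocks}(2).
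\end{IEEEproof}

We generate incompatible shapes in rounds. Start from a fixed short shape with alphabet $\Sigma$, and flag its whole left spine long. This shape has a single minimal node, of level $1$. In a \emph{round}, first open the port of the head of the top node. Then, as long as there is a minimal node of level $j\geq2$, open the last child of the leftmost one. Such a node is an overlap, so its last child is on no spine and is an exposed port.

Each of these later openings replaces a minimal node of weight $g_j$ by minimal nodes of lower level, and its outcomes have total weight $g_j$. So every round terminates, and the rounds available at any time have total weight $g_{q-1}(z)$. After a round all minimal nodes have weight $z$. Thus the coefficient of $z^i$ in $g_{q-1}$ is the number of available rounds that add $i$ to the cost.

\begin{construction}\label{con:code}
Fix $h\geq1$, and allow only rounds that add at most $h$ to the cost. By (O2) there are finitely many such rounds over all types of port. Let $N$ bound the number of children of the rigid nodes they create. For each sequence of allowed rounds that adds exactly $c$ to the cost, form a word from the pattern of the resulting shape. Fill every gap $\gap{B}$ with $\pi_B^{N+1}$, followed by $k$ more letters of $B$ if the gap belongs to a minimal node.
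\end{construction}

\begin{theorem}\label{th:lower}
For every $q\geq3$, $\liminf_{k\to\infty}k\cdot\ccap_q(*)_{\leq k}\geq\log_q\gamma_q$.
\end{theorem}
\begin{IEEEproof}
Every long node has a minimal node at or below it, and minimal nodes own gaps. So, by induction on the level, each word of Construction~\ref{con:code} fits its shape. Every round adds at least $1$ to the cost. Hence, of two different sequences with total $c$, neither is a prefix of the other, and they diverge at some opening. Their shapes are incompatible by (O1), and their words are non-confusable by Lemma~\ref{lem:fit}.

There are at most $c$ rounds, and each lengthens the pattern by a bounded amount. So the words have length at most $(c+1)(k+D)$, where $D$ depends only on $q$ and $h$. Let $g^{(h)}$ be the truncation of $g_{q-1}$ to degree $h$, and let $z_h>0$ satisfy $g^{(h)}(z_h)=1$. The number of words is the coefficient of $z^c$ in $1/(1-g^{(h)})$, a series with radius of convergence $z_h$. Therefore, for every $k$,
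\[
\ccap_q(*)_{\leq k}\geq\frac{\log_q(1/z_h)}{k+D}.
\]
Finally, $z_h\to1/\gamma_q$ as $h\to\infty$.
\end{IEEEproof}

\section{A Matching Upper Bound}\label{sec:upper}

We shall assign a shape of cost at most $m$ to each word of length about $mk$, show that words are confusable whenever their shapes have a common refinement, and then choose a refinement at random.

Let $w$ be a nonempty word in which some positions are \emph{marked}. We define a shape $\sh(w)$ with alphabet $\al(w)$, which is long if and only if $w$ contains a mark. Suppose $w$ has blocks $w_1,\dots,w_t$. If every $o_i$ contains a mark, then $\sh(w)$ is rigid with children $\sh(w_i)$. Otherwise, let $o_p$ and $o_{p'}$ be the first and last unmarked ones. Then $\sh(w)$ is loose, with head $\sh(w_1),\dots,\sh(w_p)$ and tail $\sh(w_{p'+1}),\dots,\sh(w_t)$.

\begin{lemma}\label{lem:cost}
Words with at most $m$ marks have only finitely many shapes, and each of these has cost at most $m$.
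\end{lemma}
\begin{IEEEproof}
Blocks containing a given position have different alphabets, so there are at most $q$ of them. Hence every chain has at most $qm+1$ entries, which gives finiteness.

For a node or a chain of $\sh(w)$, let $\Delta$ be the number of marks in the substring it describes minus the number of minimal nodes in it. We show by induction that $\Delta$ of a node is nonnegative and at least $\Delta$ of each child. For a chain, $\Delta$ is the sum over the entries minus the sum over the overlaps. This is at least $\Delta(C_j)$ for every entry $C_j$, as we see by pairing each overlap with its adjacent entry farther from $C_j$. The substrings of a head and its tail share no mark, since they can meet only inside $o_p$. So for a node with a long child, $\Delta$ is at least the sum over its one or two chains. For any other node the children have $\Delta=0$, and the only possible minimal node is the node itself, in which case it contains a mark.
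\end{IEEEproof}

\begin{lemma}\label{lem:write}
Let $\al(v)=A$, $U\in A^*$, and $|v|+|U|\leq k$. Then $v\der vUJ$, where $J$ is a concatenation of $|U|$ words, each shorter than $k$ and missing a letter of $A$. Symmetrically, $v\der J'Uv$ for such a word $J'$.
\end{lemma}
\begin{IEEEproof}
Suppose the prefix $vU'$ has been produced, and $a$ is the next letter of $U$. Write $vU'=xay$ with $a\notin\al(y)$. Duplicating $ay$ turns this prefix into $vU'ay$.
\end{IEEEproof}

\begin{lemma}\label{lem:expand}
Let $w$ be a marked word whose unmarked substrings have length at most $k-L-2$. For every gap $\gap{B}$ of $\pat(\sh(w))$, prescribe two words $U,V\in B^*$ of length at most $L$. Then $w$ has a descendant which is a filling of this pattern, in which every gap is filled with a word $UJV$, $|J|\leq|w|+2Lk$.
\end{lemma}
\begin{IEEEproof}
At level $1$ we have $w\der UwV$. For higher levels we prove, together with the lemma, that $w\der w_1y$, where $w_1$ is the unchanged first block and $y$ is a filling, as required, of the part of the pattern after the first child. The lemma then follows by applying it to $w_1$.

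Consider a substring described by a chain. Apply the auxiliary claim to its blocks from right to left, omitting the leftmost one. Each application leaves the earlier blocks unchanged. We obtain the leftmost block followed by a filling of the rest of the pattern of the chain. This settles the rigid case.

In the loose case, let $H$ and $H'$ be the substrings described by the head and the tail. Junctions $p$ and $p'$ have length at most $k-L$. Duplicating junction $p$ gives $HbXaH'$, where $X$ is a substring of $w$, the word $Hb$ ends with junction $p$, and $aH'$ begins with junction $p'$. By Lemma~\ref{lem:write}, this word has the descendant
\[
H\,b\,U(JXJ')V\,a\,H'.
\]
Treat $H$ and $H'$ as above, and then apply the lemma to the leftmost block in $H'$.
\end{IEEEproof}

The next lemma shows that the uncontrolled words $J$ carry no information.

\begin{lemma}\label{lem:absorb}
For every $m$ there is $k_0$ such that the following hold for all $k\geq k_0$, all nonempty $A\subseteq\Sigma$, and all $X\in A^*$ with $|X|\leq mk$:
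\begin{enumerate}
\item $\pi_AX\pi_A\approx\pi_A$.
\item $X$ is confusable with a word of length at most $k_0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
We use induction on $r=|A|$, for all $m$ at once. The case $r=1$ is clear. Write $\pi=\pi_A$. We first observe that, for $Y\in A^*$,
\begin{equation}\label{eq:trick}
Y\approx Y'\ \text{ and }\ |\pi Y'|\leq k\quad\text{imply}\quad\pi Y\pi\approx\pi.
\end{equation}
Indeed, $\pi\der\pi Y'J$ by Lemma~\ref{lem:write}. Duplicating $\pi Y'$ gives $\pi\der\pi Y'\pi Y'J$. Also $\pi Y\pi\der\pi Y\pi Y'J$, and these two descendants are confusable.

Write $X=X_1\cdots X_sX_{s+1}$, where $X_i$, $i\leq s$, is the shortest prefix with alphabet $A$ of what remains, and $X_{s+1}$ misses a letter. Each $X_i$ is a concatenation of two words that miss a letter. If $k\geq2r$, at most $2m$ of the $X_i$ are longer than $k-r$. For all the others with $i\leq s$, Lemma~\ref{lem:write} gives $X_i\der X_i\pi J_i$. Hence
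\[
X\der Y_0\pi Y_1\pi\cdots\pi Y_t,
\]
where each $Y_j$ is a concatenation of at most $r+4m+2$ words of length at most $mk$ that miss a letter. By part 2 for smaller alphabets, $Y_j$ is confusable with a word whose length is bounded independently of $k$. For large $k$, \eqref{eq:trick} now gives
\[
\pi X\pi\der(\pi Y_0\pi)(\pi Y_1\pi)\cdots(\pi Y_t\pi)\approx\pi^{t+1}.
\]
Since $\pi\der\pi^{t+1}$, this proves part 1.

For part 2, assume $X$ is nonempty and mark every $\lfloor k/2\rfloor$th position. There are at most $3m$ marks, so $\sh(X)$ lies in a finite set independent of $k$. Apply Lemma~\ref{lem:expand} with $L=q$ and $U=V=\pi_B$. By part 1, with $m+2q$ in place of $m$, the resulting descendant is confusable with the filling that puts $\pi_B$ in each gap $\gap{B}$. This filling has bounded length.
\end{IEEEproof}

\begin{lemma}\label{lem:clique}
Let $T$ be a shape, $L\geq2q\,|\pat(T)|$, and $m\geq1$. The following holds for all large $k$. If $w,w'$ are marked words of length at most $mk$, their unmarked substrings have length at most $k-L-2$, and $\sh(w),\sh(w')\leq T$, then $w\approx w'$.
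\end{lemma}
\begin{IEEEproof}
If $S\leq T$, then $\pat(T)$ is obtained from $\pat(S)$ by replacing each gap $\gap{B}$ with a pattern $P\gap{B}Q$ that uses only letters and subsets of $B$. This follows by induction on the level, since extending a head appends to its pattern a word that begins with the letter $b$ missing from its former final entry, and symmetrically for tails.

Apply Lemma~\ref{lem:expand} to $w$ with $U=\bar P\pi_B$ and $V=\pi_B\bar Q$, where the bar means that every gap $\gap{E}$ is filled with $\pi_E\pi_E$. We obtain a filling of $\pat(T)$ in which every gap $\gap{B}$ holds a word $\pi_BX\pi_B$ with $|X|\leq(m+2L)k$. Do the same for $w'$, obtaining words $\pi_BX'\pi_B$. The two fillings are confusable gap by gap. Indeed, the two words in a gap have the descendants $(\pi_BX\pi_B)\pi_B$ and $\pi_B(\pi_BX'\pi_B)$, which are confusable by Lemma~\ref{lem:absorb}.
\end{IEEEproof}

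\begin{lemma}\label{lem:random}
For $0<z<1/\gamma_q$ there is a constant $Z=Z(q,z)$ with the following property. For every finite set of shapes there is a random shape $T$, taking finitely many values, such that each $S$ in the set satisfies
\[
\Pr[S\leq T]\geq z^{c(S)}/Z.
\]
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:mono}, $z=g_1\leq g_2\leq\dots\leq g_{q-1}<1$. In this proof we replace $g_q$ by $1$. This affects neither the members of $\cS_A$ nor the openings of ports, whose minimal nodes are overlaps.

We first check that the total weight $Z_0$ of $\bigcup_A\cS_A$ is finite. Let $3\leq r\leq q$ in Lemma~\ref{lem:rec}. All entries of $M_{r-1}$ are positive, by induction. Since $g_{r-1}$ is the finite total weight of first returns to state $r-2$, these entries and all $\alpha_d$ are finite. The positive vector $\alpha=(\alpha_1,\dots,\alpha_{r-2})$ satisfies $M_{r-1}\alpha\leq\alpha$, strictly in the last coordinate because $g_{r-1}<1$. So the Perron eigenvalue of $M_{r-1}$ is less than $1$, and $R$ converges. Hence $K_r$ is finite for all $r\leq q$, and $Z_0<\infty$.

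Choose $T_0\in\bigcup_A\cS_A$ with probability proportional to its weight. Obtain $T_{i+1}$ by opening all the exposed nodes of $T_i$ independently. At a port of level $j$, choose an outcome of weight $\omega$ with probability $\omega/g_{j+1}$.

Fix $S$. Let $S_0\leq S$ be the basis member given by Lemma~\ref{lem:basis}. Obtain $S_{i+1}$ by opening those exposed nodes of $S_i$ that are long in $S$, choosing by (O1) the outcomes that $S$ refines. If $S_i\neq S$, then some short node of $S_i$ is long in $S$, for otherwise all heads and tails would have equal lengths and all flags would agree. A highest such node is exposed. Since $S$ refines only finitely many shapes, the sequence reaches $S$.

Consider the event that $T_0=S_0$ and that the random process makes the same choice at each of these openings. A node opened in passing from $S_i$ to $S_{i+1}$ was not exposed at an earlier stage. By (O2), if the choices have agreed so far, it is also exposed in $T_i$ and has the same choices there. So the probability of the event is the product of the probabilities of the individual choices. On this event $S_i\leq T_i$ for all $i$.

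Now follow the weight from $S_0$ to $S$, one opening at a time. The only node that can cease to be minimal is the parent of the opened node. At a port of level $j\leq q-2$, the weight is therefore multiplied by $\omega$ or by $\omega/g_{j+1}$. Both are at most the probability of the choice, because $g_{j+1}\leq1$. At a spine node of level $j$, the weight is multiplied by $g_j$ or by $g_j/g_{j+1}$, and both are at most $1$. Thus the event has probability at least the weight of $S$ divided by $Z_0$, which is at least $z^{c(S)}/Z_0$.

Take $T=T_i$, with $i$ large enough for all the shapes in the set, and condition on a sufficiently large finite set of values. Then $Z=2Z_0$ has the required property.
\end{IEEEproof}

We can now prove the main result.

\begin{theorem}\label{th:main}
For every $q\geq3$,
\[
\lim_{k\to\infty}k\cdot\ccap_q(*)_{\leq k}=\log_q\gamma_q.
\]
\end{theorem}
\begin{IEEEproof}
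By Theorem~\ref{th:lower}, only the upper bound remains. Fix $0<z<1/\gamma_q$ and $m\geq1$. Apply Lemma~\ref{lem:random} to the finite set of shapes from Lemma~\ref{lem:cost}. Choose $L$, and then any large $k$, so that Lemma~\ref{lem:clique} applies to every value of $T$. Put $\ell=k-L-1$.

Let $C$ be a code of length $n$. In each codeword mark every $\ell$th position, and cut the codeword into $s=\lceil n/(m\ell)\rceil$ pieces of length $m\ell$, the last possibly shorter. Each piece has at most $m$ marks. Draw independent copies $T^{(1)},\dots,T^{(s)}$ of $T$. For a codeword, consider the event that $T^{(i)}$ refines the shape of its $i$th piece for every $i$. This event has probability at least $(z^m/Z)^s$.

If the events of two codewords occur together, their pieces are confusable by Lemma~\ref{lem:clique}, and so are the codewords. The events are therefore disjoint, and $|C|\leq(Zz^{-m})^s$. For all large $k$ we obtain
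\[
\ccap_q(*)_{\leq k}\leq\frac{\log_q(1/z)+\frac1m\log_qZ}{k-L-1}.
\]
Multiply by $k$ and let $k\to\infty$, then $m\to\infty$, and finally $z\to1/\gamma_q$.
\end{IEEEproof}

The same lemmas settle the channel with no bound on the duplication length.

\begin{corollary}
For all sufficiently large $n$, the largest code in $\Sigma^n$ that corrects any number of duplications of arbitrary lengths has exactly $\sum_{r=1}^q\binom qrf_r$ words.
\end{corollary}
\begin{IEEEproof}
Use no marks, so that $\sh(w)$ is short. By Lemma~\ref{lem:blocks} and induction, no duplication changes $\sh(w)$. Two words of the same shape have a common descendant, by Lemma~\ref{lem:clique} with $m=1$ and $k$ large. Finally, each short shape is the shape of any filling of its pattern.
\end{IEEEproof}

This number is the order of the free idempotent semigroup on $q$ generators~\cite{GR}. It is $159$ for $q=3$ and $332380$ for $q=4$.

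\section{The Ternary Channel}\label{sec:ternary}

Let $q=3$ and $k\geq4$. A $\leq2$-root of a word is obtained by undoing duplications of length at most $2$ until none can be undone. We use the result of \cite[Section~IV]{JFSB} that this root is unique, and that words with the same $\leq2$-root have a common descendant under duplications of length at most $2$. Words that miss a letter have roots of the form $a$, $ab$, or $aba$, so they contribute $O(1)$ codewords. From now on all words contain the three letters.

A junction has the form $ab^mc$, and we give it the \emph{label} $abc$. It is \emph{tight} if $m=1$, \emph{soft} if $m\leq k-2$, and \emph{hard} otherwise. The next junction has label $bca$ or $cba$. We denote these two moves by $\sigma$ and $\rho$, respectively. The \emph{trace} of a word is its first label together with its sequence of moves.

Give the moves the norms $\|\sigma\|=1$ and $\|\rho\|=2$, and extend the norm additively. If a move $\mu$ leaves a junction $ab^mc$, then the distance between the starts of the two junctions is at least
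\begin{equation}\label{eq:dist}
\|\mu\|+m-1.
\end{equation}
Any trace, with any exponents $m$, is realized by a word that begins and ends with a junction and attains all these bounds.

We evaluate sequences of moves in the group $\Gamma=\langle\sigma,\rho\mid\sigma^3,\rho^2\rangle$. By the normal form for free products, each element has a unique representative avoiding $\sigma^3$ and $\rho^2$, which is reached from any other by deleting these factors. The group acts on the six labels through the regular action of $S_3=\langle\sigma,\rho\mid\sigma^3,\rho^2,(\sigma\rho)^2\rangle$. A sequence is \emph{closed} if it returns to its initial label, that is, if it is trivial in $S_3$. Let $\Lambda\subseteq\Gamma$ be the monoid generated by the conjugates of $(\sigma\rho)^2$.

\begin{lemma}\label{lem:trace}
The following hold.
\begin{enumerate}
\item A duplication that misses a letter preserves the trace and shortens no junction. Words with the same trace, first letter, and last letter are confusable.
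\item Duplicating a substring $v$ that contains a junction inserts, at that junction, a closed sequence of norm at most $|v|$.
\item At a tight junction one can insert any sequence that is trivial in $\Gamma$. If $k\geq6$, one can insert some representative of any given element of $\Lambda$. The junctions along the inserted sequence are tight, and no other junction is lengthened.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The first sentence of part 1 follows from Lemma~\ref{lem:blocks}. It shows that the $\leq2$-root of a word has the same trace and end letters as the word. The blocks of this root have the form $ab$ or $aba$, so these data determine it. Part 2 follows from Lemma~\ref{lem:blocks} and \eqref{eq:dist}, since the two copies of the junction are at distance $|v|$.

For part 3, the derivations
\[
abc\der(abc)^2,\qquad abc\der abcbc\der(abcb)^2c
\]
insert $\sigma^3$ and $\rho^2$. If $k\geq6$, the derivation
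\[
abc\der abcabc\der ababcacabc\der a(babcac)^2abc
\]
inserts $(\sigma\rho)^2\sigma^3$. None of them creates two equal adjacent letters, so the new junctions are tight and no junction is lengthened. Repeating the first two gives any trivial sequence. To obtain a conjugate of $(\sigma\rho)^2$, insert a sequence followed by a representative of its inverse, and apply the third derivation between them. Products are obtained by repetition.
\end{IEEEproof}

\begin{theorem}\label{th:ternary}
Let $\lambda_k$ be the positive root of $\lambda^k=\lambda+1$. Then
\[
\ccap_3(*)_{\leq k}=\begin{cases}\log_3\lambda_4&k=4,5,\\ \log_3\lambda_k&k\geq6.\end{cases}
\]
\end{theorem}
\begin{IEEEproof}
We begin with the codes. If all the junctions of a word are hard, no duplication contains one, so they stay hard and the trace never changes. With $m=k-1$, the moves $\sigma$ and $\rho$ take $k-1$ and $k$ letters. Since $\lambda_k^{-(k-1)}+\lambda_k^{-k}=1$, there are $\Theta(\lambda_k^n)$ traces of such words of length at most $n$. So the capacity is at least $\log_3\lambda_k$.

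A closed sequence has an even number of moves $\rho$. It follows that the only nonempty closed sequences of norm at most $5$ are $\sigma^3$ and $\rho^2$. Hence for $k\leq5$ the value of the trace in $\Gamma$ never changes. Concatenations of $\rho\sigma$ and $\rho\sigma^2$ have distinct values, and with tight junctions these two factors take $3$ and $4$ letters. So the capacity is at least $\log_3\lambda_4$ for $k\leq5$.

We turn to the upper bound. By Lemma~\ref{lem:trace}(1), a code of length $n$ has $O(\lambda_k^n)$ words with no soft junction. For any other word, write its moves as $PWQ$, where $W$ runs from the first soft junction to the last one. Its \emph{signature} consists of $P$, $Q$, the labels at which they start, and the end letters of the word. For $k\leq5$ it also includes the value of $W$ in $\Gamma$.

The word has at least $|P|+|Q|$ hard junctions, so \eqref{eq:dist} gives
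\[
n\geq\bigl(\|P\|+(k-2)|P|\bigr)+\|W\|+\bigl(\|Q\|+(k-2)|Q|\bigr).
\]
Hence for $k\geq6$ there are $O(n\lambda_k^n)$ signatures. By the normal form, $O(\lambda_4^j)$ elements of $\Gamma$ have a representative of norm at most $j$. As $\lambda_5<\lambda_4$, for $k\leq5$ there are $O(n^2\lambda_4^n)$ signatures. It remains to show that two words with the same signature are confusable.

Duplicating a soft junction gives $ab^mc\,ab^mc$. This inserts $\sigma^3$, and the two inner junctions are tight. Do this at the first soft junction and then at the last one. Our two words now have the moves $P\sigma V\sigma Q$ and $P\sigma V'\sigma Q$, where $V=\sigma^2W\sigma^2$ and $V'=\sigma^2W'\sigma^2$ begin and end at tight junctions.

If $k\leq5$, then $V$ and $V'$ are equal in $\Gamma$. If $k\geq6$, we make them equal as follows. The monoid $\Lambda$ is closed under conjugation, so $\Lambda\Lambda^{-1}\subseteq\Lambda^{-1}\Lambda$. Thus $\Lambda^{-1}\Lambda$ is the normal subgroup generated by $(\sigma\rho)^2$, which is the kernel of $\Gamma\to S_3$. Since $V$ and $V'$ join the same two labels, $VV'^{-1}$ lies in this kernel. So $\eta V=\eta'V'$ in $\Gamma$ for some $\eta,\eta'\in\Lambda$. By Lemma~\ref{lem:trace}(3) we may insert representatives of $\eta$ and $\eta'$ in front of $V$ and $V'$, and we rename the results $V$ and $V'$.

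Finally, let $\bar V$ be a sequence representing the common inverse of $V$ and $V'$. Insert the trivial sequence $V'\bar V$ before $V$ in the first word, and $\bar VV$ after $V'$ in the second. Both words now have the moves $P\sigma V'\bar VV\sigma Q$, so they are confusable by Lemma~\ref{lem:trace}(1).
\end{IEEEproof}

Together with the results of \cite{JFSB,Kov} for $k\leq3$, this gives the ternary capacity for every $k$. It is about $0.1816$ for $k=5$ and $0.1150$ for $k=6$. Also $\lambda_k^k\to2=\gamma_3$, in agreement with Theorem~\ref{th:main}.

\section{Conclusion}\label{sec:conc}

We determined the capacity of the $\leq k$-tandem-duplication channel up to a factor $1+o(1)$ for every alphabet, and exactly for three letters. For $q\geq4$ our methods do not give the exact value at a fixed $k$, and we have not estimated the error term in Theorem~\ref{th:main}. It would be interesting to find the second-order term for the DNA alphabet, and to understand the capacity when $q$ grows with $k$.

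\begin{thebibliography}{9}
\bibitem{CCKN19} Y.~M. Chee, J.~Chrisnata, H.~M. Kiah, and T.~T. Nguyen, ``Deciding the confusability of words under tandem repeats in linear time,'' \emph{ACM Trans. Algorithms}, vol.~15, no.~3, 2019.
\bibitem{CCKN20} Y.~M. Chee, J.~Chrisnata, H.~M. Kiah, and T.~T. Nguyen, ``Efficient encoding/decoding of GC-balanced codes correcting tandem duplications,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~8, pp.~4892--4903, 2020.
\bibitem{GR} J.~A. Green and D.~Rees, ``On semi-groups in which $x^r=x$,'' \emph{Proc. Cambridge Philos. Soc.}, vol.~48, pp.~35--40, 1952.
\bibitem{JFB} S.~Jain, F.~Farnoud, and J.~Bruck, ``Capacity and expressiveness of genomic tandem duplication,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~10, 2017.
\bibitem{JFSB} S.~Jain, F.~Farnoud, M.~Schwartz, and J.~Bruck, ``Duplication-correcting codes for data storage in the DNA of living organisms,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~8, pp.~4996--5010, 2017; arXiv:1606.00397.
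\bibitem{Kov} M.~Kova\v{c}evi\'c, ``On the maximum number of non-confusable strings evolving under short tandem duplications,'' \emph{Probl. Inf. Transm.}, vol.~58, 2022; arXiv:1911.06561.
\bibitem{LMM} P.~Leupold, C.~Mart\'in-Vide, and V.~Mitrana, ``Uniformly bounded duplication languages,'' \emph{Discrete Appl. Math.}, vol.~146, no.~3, pp.~301--310, 2005.
\bibitem{Sha} C.~E. Shannon, ``The zero error capacity of a noisy channel,'' \emph{IRE Trans. Inf. Theory}, vol.~2, no.~3, pp.~8--19, 1956.
\bibitem{YS} W.~Yu and M.~Schwartz, ``On duplication-free codes for disjoint or equal-length errors,'' arXiv:2401.04675, 2024.
\end{thebibliography}
\end{document}
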